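\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Q}[teo]{Question}

\newcommand{\ZF}{\textsf{ZF}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\AD}{\textsf{AD}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\OD}{OD}
\DeclareMathOperator{\HOD}{HOD}

\title{Properness and LD-algebras for Icarus sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every $X\subseteq V_{\lambda+1}$, every weakly proper elementary embedding from $L(X,V_{\lambda+1})$ to itself is proper. This answers an open question on Icarus sets and removes a standing hypothesis from Woodin's theory of the axioms above I0. We also show that restriction to $V_\lambda$ embeds the LD-algebra of these embeddings in the I3 algebra when the model satisfies $V=\HOD_{V_{\lambda+1}}$, and that under a further hypothesis there is an Icarus set for which it does not.
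\end{abstract}

\section{Introduction}

The axiom I0 asserts that there is an elementary embedding from $L(V_{\lambda+1})$ to itself with critical point below $\lambda$. It gives $L(V_{\lambda+1})$ a structure close to that of $L(\mathbb R)$ under \AD. To go further, Woodin \cite{Woodin} considered the models $L(X,V_{\lambda+1})$, with $X\subseteq V_{\lambda+1}$. When such a model still has an embedding of this kind, $X$ is called an \emph{Icarus set}.

A new difficulty appears at this level. The embedding can move $X$, and it is not clear that the model can keep track of the sequence $X,j(X),j(j(X)),\dots$. For this reason Woodin singled out, among the ultrapower embeddings (the \emph{weakly proper} ones), those for which all such sequences belong to the model (the \emph{proper} ones). Properness gives iterability. It is a hypothesis of many results in \cite{Woodin}, and it is written into the definition of the canonical hierarchy $\langle E^0_\alpha:\alpha<\Upsilon\rangle$ above I0. Whether it is a real restriction has remained open:

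\begin{Q}[{\cite[Question 10.8]{Survey}}]
\label{question}
Can an Icarus set $X$ have a weakly proper embedding of $L(X,V_{\lambda+1})$ that is not proper?
\end{Q}

The closest results pointed towards a positive answer. Under strong hypotheses, Dimonte found a model $L(N)$, with $V_{\lambda+1}\subseteq N\subseteq V_{\lambda+2}$, whose weakly proper embeddings are all non-proper \cite{Totally}, and another that has embeddings of both kinds \cite{Partially}. In \cite{LD} he used the second model to obtain an LD-algebra of embeddings on which restriction to $V_\lambda$ is not injective. He observed that for proper embeddings of $L(X,V_{\lambda+1})$ this could happen only with two embeddings that disagree on $X$, but gave no example. Later work on these algebras, such as \cite{BCM}, is about freeness inside the I3 algebra.

We prove that the answer to Question \ref{question} is negative, with no additional assumption (Theorem \ref{main}). The reason is structural. Although $X$ need not be definable in $L(X,V_{\lambda+1})$, the model has a definable nonempty family of generators that is a surjective image of $V_{\lambda+1}$ (Theorem \ref{small}). This gives a definable hierarchy of the subsets of $V_{\lambda+1}$, which plays the part of the Wadge hierarchy, and cofinally many of its levels are fixed by all embeddings at once. It also follows that every embedding fixes some generator (Theorem \ref{fixedgen}).

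We then turn to the algebra. It is defined for every Icarus set, and restriction to $V_\lambda$ embeds it in the I3 algebra whenever the model satisfies $V=\HOD_{V_{\lambda+1}}$ (Theorem \ref{algebra}). On the other hand, under an analogue of the determinacy hypothesis $\theta_0<\Theta$, we obtain different proper embeddings of $L(X,V_{\lambda+1})$ with the same restriction to $V_\lambda$ (Theorem \ref{fibers}). This is the case left without an example in \cite{LD}. The two conditions are not complementary, so we do not obtain a full characterization of injectivity.

The tools in Section \ref{prel} are standard and come from \cite{Woodin}; see also \cite{Survey,LD}. We use twice the fact that an embedding must move the $\crt(j)$-th term of a definable increasing sequence, in the style of \cite{Kunen,Suzuki}. The new ingredient is the notion of tight generator, in Definition \ref{tight}.

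\section{Preliminaries}
\label{prel}

We work in \ZFC. Fix a limit ordinal $\lambda$ such that the set $\E_\lambda$ of nontrivial $h:V_\lambda\prec V_\lambda$ is not empty. Then $|V_\lambda|=\lambda$, and by \cite{Kunen} the critical sequence of every $h\in\E_\lambda$ is cofinal in $\lambda$. For $a\in V_{\lambda+1}$ let $h^+(a)=\bigcup_{\xi<\lambda}h(a\cap V_\xi)$. With the operation $h\cdot h'=h^+(h')$, the set $\E_\lambda$ is an LD-algebra \cite{Laver}, that is, it satisfies
\begin{equation*}
 x\cdot(y\cdot z)=(x\cdot y)\cdot(x\cdot z).
\end{equation*}
Sequences of at most $\lambda$ elements of $V_{\lambda+1}$ are identified with elements of $V_{\lambda+1}$ through a definable coding.

The letter $P$ always denotes an inner model of \ZF{} that contains $V_{\lambda+1}$. An \emph{embedding of $P$} is a $j:P\prec P$ with $\crt(j)<\lambda$ and $j(\lambda)=\lambda$. We write $\rho(j)=j\res V_\lambda$, so $j(a)=\rho(j)^+(a)$ for all $a\in V_{\lambda+1}$. By $j^n$ we mean the $n$-fold composition. In the word \emph{definable} we always allow $\lambda$ as a parameter. A set definable in $P$ is therefore fixed by every embedding of $P$.

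\begin{defin}[Woodin]
An embedding $j$ of $P$ is \emph{weakly proper} if every element of $P$ is of the form $j(F)(\rho(j))$, where $F\in P$ is a function with domain $V_{\lambda+1}$. It is \emph{proper} if, in addition, $\langle j^n(Z):n<\omega\rangle\in P$ for every $Z\in P\cap V_{\lambda+2}$.
\end{defin}

Being weakly proper is the same as being the ultrapower map by
\begin{equation*}
 U_j=\{Z\in P\cap V_{\lambda+2}:\rho(j)\in j(Z)\}.
\end{equation*}
In particular a weakly proper embedding is determined by its restriction to $P\cap V_{\lambda+2}$.

\begin{teo}[Woodin \cite{Woodin}; see {\cite[Section 2]{LD}}]
\label{factor}
Suppose that $P=L(N)$, where $N=P\cap V_{\lambda+2}$. Then every embedding of $P$ agrees on $N$ with a weakly proper embedding of $P$.
\end{teo}

A set $B\in P$ is \emph{small} in $P$ if it is contained in the range of a function in $P$ with domain $V_{\lambda+1}$. Small sets are closed under products, under taking the set of finite sequences, and under images by functions in $P$. The least ordinal that is not small is $\Theta^P$, and $\lambda<\Theta^P\leq(2^\lambda)^+$. By the diagonal argument, $P\cap V_{\lambda+2}$ is not small. An ordinal below $\Theta^P$ is the length of a prewellordering coded in $P\cap V_{\lambda+2}$, so embeddings that agree on $P\cap V_{\lambda+2}$ agree on $\Theta^P$.

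Let $C$ be the class of strong limit cardinals of cofinality greater than $2^\lambda$, as computed in $V$.

\begin{lem}
\label{basic}
Let $B$ be small in $P$, and let $j$ be an embedding of $P$.
\begin{enumerate}
 \item Every sequence of at most $\lambda$ elements of $B$ belongs to $P$.
 \item $j\res B\in P$.
 \item If $j$ is weakly proper, then $j(\delta)=\delta$ for all $\delta\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pi\in P$ have domain $V_{\lambda+1}$, with $B\subseteq\ran(\pi)$. For (1), choose in $V$ a sequence of $\pi$-preimages; it is coded by an element of $V_{\lambda+1}$. For (2), use $j(\pi(a))=j(\pi)(\rho(j)^+(a))$. For (3), every $F:V_{\lambda+1}\to\delta$ is bounded, so $j(\delta)=\sup_{\alpha<\delta}j(\alpha)$. Moreover $|j(\alpha)|\leq|\alpha|^{2^\lambda}<\delta$ for $\alpha<\delta$.
\end{proof}

For $Y\subseteq V_{\lambda+1}$ we abbreviate $L(Y,V_{\lambda+1})$ to $L(Y)$. Its levels $L_\alpha(Y)$ start from $L_0(Y)=V_{\lambda+1}\cup\{V_{\lambda+1},Y\}$. As usual there is an absolutely definable function $\Phi$ such that, for all $Y$ and $\alpha$,
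\begin{equation*}
 L_\alpha(Y)=\{\Phi(Y,s,a):s\in\alpha^{<\omega},\ a\in V_{\lambda+1}\}.
\end{equation*}
So $L_\alpha(Y)$ is small in $P$ when $Y\in P$ and $\alpha<\Theta^P$.

Let $\delta\in C$ and $S\subseteq L_\delta(Y)$. We write $H_\delta(Y,S)$ for the set of elements that are definable over $L_\delta(Y)$ with parameters in $L_0(Y)\cup S$. A witness for an existential formula can be chosen by fixing $a$ and taking the least suitable $s$, so $H_\delta(Y,S)\prec L_\delta(Y)$. By condensation its transitive collapse is some $L_{\bar\delta}(Y)$. The collapse does not move subsets of $V_{\lambda+1}$, hence
\begin{equation}
\label{hull}
 H_\delta(Y,S)\cap V_{\lambda+2}=L_{\bar\delta}(Y)\cap V_{\lambda+2}.
\end{equation}

\begin{lem}
\label{pullback}
If $j$ is an embedding of $P$ and $Z\in P\cap V_{\lambda+2}$, then $Z\in L_1(j(Z))$.
\end{lem}
\begin{proof}
We have $Z=\{a\in V_{\lambda+1}:\rho(j)^+(a)\in j(Z)\}$, and $\rho(j)\in V_{\lambda+1}$.
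\end{proof}

For the rest of the paper $X$ is an Icarus set, and
\begin{equation*}
 M=L(X),\qquad N=M\cap V_{\lambda+2},\qquad\Theta=\Theta^M.
\end{equation*}
Unless another model is named, ``small'' and ``definable'' refer to $M$. A \emph{generator} is a $Y\in N$ such that $L(Y)=M$. The set of generators is definable.

\begin{lem}
\label{gen}
Let $Y$ be a generator.
\begin{enumerate}
 \item $N\subseteq L_\Theta(Y)$.
 \item Every function in $M$ from a small set into $\Theta$ is bounded.
 \item For every $Z\in N$ there are $\delta\in C$ and a finite $s\subseteq C\cap\delta$ such that $Z\in H_\delta(Y,s)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $Z\in N$, pick $\delta\in C$ with $Z\in L_\delta(Y)$. The hull $H_\delta(Y,\{Z\})$ is small, so it collapses to $L_{\bar\delta}(Y)$ with $\bar\delta<\Theta$. Apply \eqref{hull}.

(2) For $0<\alpha<\Theta$, let $s_\alpha$ be the least $s$ such that $\Phi(Y,s,a)$ is a surjection from $V_{\lambda+1}$ onto $\alpha$ for some $a$. Suppose that $f:V_{\lambda+1}\to\Theta\setminus\{0\}$ is cofinal and in $M$. Then every ordinal below $\Theta$ has the form $\Phi(Y,s_{f(c)},a)(b)$ with $a,b,c\in V_{\lambda+1}$. So $\Theta$ is small, a contradiction.

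(3) Take $\delta\in C$ with $|C\cap\delta|>2^\lambda$. The collapse of $H_\delta(Y,C\cap\delta)$ has size greater than $2^\lambda$, so it is $L_{\bar\delta}(Y)$ with $\bar\delta\geq\Theta$. By (1) and \eqref{hull} this hull contains $Z$. The definition of $Z$ uses only finitely many elements of $C$.
\end{proof}

\begin{cor}
\label{determined}
Let $j,k$ be weakly proper embeddings of $M$. If $\rho(j)=\rho(k)$ and $j(Y)=k(Y)$ for some generator $Y$, then $j=k$.
\end{cor}
\begin{proof}
The two embeddings agree on $Y$, on $V_{\lambda+1}$ and on $C$. By Lemma \ref{gen}(3) they agree on $N$.
\end{proof}

\section{Properness beyond I0}

By Lemma \ref{pullback}, a generator $Y$ is computed from $j(Y)$ in one step. In the other direction we only know that $j(Y)$ appears at some level of $L(Y)$. The danger is that the levels needed for $j(Y),j^2(Y),\dots$ are cofinal in $\Theta$. To control them we measure, without mentioning $j$, how hard it is to recover a generator from the generators that it computes in one step.

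\begin{defin}
\label{tight}
For a generator $Y$, let $b(Y)$ be the least $\beta\geq1$ such that
\begin{equation*}
 Y\in L_\beta(Y')\quad\text{for every generator }Y'\in L_1(Y).
\end{equation*}
Let $\beta_0$ be the least value of $b$. A generator $Y$ is \emph{tight} if $b(Y)=\beta_0$, and $\T$ is the set of tight generators.
\end{defin}

The set $L_1(Y)$ is small, so $b(Y)$ exists and is less than $\Theta$ by Lemma \ref{gen}(1) and (2). The function $b$, the ordinal $\beta_0$ and the nonempty set $\T$ are definable.

\begin{lem}
\label{key}
Let $j$ be an embedding of $M$ and let $Y$ be tight. Then $j(Y)$ is tight, $Y\in L_{\beta_0}(j(Y))$ and $j(Y)\in L_{\beta_0}(Y)$.
\end{lem}
\begin{proof}
Since $j(\T)=\T$, the set $j(Y)$ is tight, that is, $b(j(Y))=\beta_0$. By Lemma \ref{pullback}, $Y$ is a generator that belongs to $L_1(j(Y))\subseteq L_{\beta_0}(j(Y))$. The definition of $b(j(Y))$, applied with $Y'=Y$, gives $j(Y)\in L_{\beta_0}(Y)$.
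\end{proof}

\begin{teo}
\label{small}
The set $\T$ of tight generators is small.
\end{teo}
\begin{proof}
Call $Y,Y'\in\T$ \emph{linked} if $Y\in L_{\beta_0}(Y')$ and $Y'\in L_{\beta_0}(Y)$. A \emph{component} is a class of the equivalence relation on $\T$ generated by linking. This relation is definable. Fix an embedding $j$ of $M$, and let $\kappa=\crt(j)$.

\begin{claim}
Every component $K$ is small and satisfies $j(K)=K$.
\end{claim}
\begin{proof}[Proof of the claim]
Fix $Y\in K$. Every element of $K$ is the last term of a finite sequence $Y=Y_0,Y_1,\dots,Y_n$ with $Y_{i+1}=\Phi(Y_i,s_i,a_i)$, where $s_i\in\beta_0^{<\omega}$ and $a_i\in V_{\lambda+1}$. So $K$ is contained in an image of $(\beta_0^{<\omega}\times V_{\lambda+1})^{<\omega}$, which is small because $\beta_0<\Theta$.

By elementarity $j(K)$ is the component of $j(Y)$. By Lemma \ref{key}, $j(Y)$ is linked to $Y$.
\end{proof}

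Fix a component $K_0$. For every component $K$, let $r(K)$ be the least $\gamma$ such that $K\subseteq L_\gamma(Y)$ for all $Y\in K_0$. The set $K_0\times K$ is small, so $r(K)<\Theta$ by Lemma \ref{gen}(1) and (2). Let $S\in M$ be the range of $r$.

The set $S$ is definable from $K_0$, so $j(S)=S$. Each $r(K)$ is definable from $K_0$ and $K$, so $j$ also fixes every element of $S$. If $S$ had a $\kappa$-th element, $j$ would send it to the $j(\kappa)$-th element of $S$, which is different. Hence $S$ has order type at most $\kappa$. By Lemma \ref{gen}(2) it is bounded by some $\gamma<\Theta$. For any $Y\in K_0$ we get $\T\subseteq L_\gamma(Y)$, and this set is small.
\end{proof}

We can now stratify $N$ without choosing a generator. For $\alpha<\Theta$ let
\begin{equation*}
 \Gamma_\alpha=V_{\lambda+2}\cap\bigcup_{Y\in\T}L_\alpha(Y).
\end{equation*}

\begin{cor}
\label{hierarchy}
The sequence $\langle\Gamma_\alpha:\alpha<\Theta\rangle$ is a definable $\subseteq$-chain of small sets with union $N$. In particular $j(\Gamma_\alpha)=\Gamma_{j(\alpha)}$ for every embedding $j$ of $M$.
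\end{cor}
\begin{proof}
The set $\Gamma_\alpha$ is contained in the image of $\T\times\alpha^{<\omega}\times V_{\lambda+1}$ under $\Phi$, so it is small by Theorem \ref{small}. The union is $N$ by Lemma \ref{gen}(1).
\end{proof}

\begin{teo}
\label{main}
Let $X\subseteq V_{\lambda+1}$ be an Icarus set and $M=L(X,V_{\lambda+1})$.
\begin{enumerate}
 \item There are cofinally many $\alpha<\Theta$ such that all embeddings of $M$ fix $\alpha$ and $\Gamma_\alpha$.
 \item For every embedding $j$ of $M$ and every $Z\in N$, $\langle j^n(Z):n<\omega\rangle\in M$.
\end{enumerate}
In particular, every weakly proper embedding of $M$ is proper.
\end{teo}
\begin{proof}
(1) Let $\gamma<\Theta$. Since $\Gamma_\gamma$ is small and $N$ is not, there is $Z\in N\setminus\Gamma_\gamma$. Apply Lemma \ref{gen}(3) to $Z$ and to any tight generator. With the resulting $\delta$ and $s$, let
\begin{equation*}
 B=V_{\lambda+2}\cap\bigcup_{Y\in\T}H_\delta(Y,s).
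\end{equation*}
Then $Z\in B$, and $B$ is definable from $\delta$ and $s$. An element of $B$ is specified by a tight generator, a formula and finitely many elements of $V_{\lambda+1}$. So $B$ is small, by Theorem \ref{small}.

By Lemma \ref{gen}(2) there is a least $\alpha<\Theta$ with $B\subseteq\Gamma_\alpha$, and $\alpha>\gamma$ because $Z\in B$. This $\alpha$ is definable from $\delta$ and $s$. By Lemma \ref{basic}(3), every weakly proper embedding fixes it. By Theorem \ref{factor} every embedding agrees on $\Theta$ with a weakly proper one, so it fixes $\alpha$ too. By Corollary \ref{hierarchy} it fixes $\Gamma_\alpha$.

(2) Take $\alpha$ as in (1) with $Z\in\Gamma_\alpha$. All the sets $j^n(Z)$ belong to the small set $\Gamma_\alpha$, so their sequence is in $M$ by Lemma \ref{basic}(1).
\end{proof}

\begin{rem}
By Theorems \ref{factor} and \ref{main}, every Icarus set has a proper embedding. So the results of \cite{Woodin} that assume a proper embedding of $L(X,V_{\lambda+1})$, starting with iterability, apply to all Icarus sets and all their weakly proper embeddings. For the same reason, the clause in the definition of the $E^0_\alpha$-sequence that asks for a proper embedding of some $L(X,V_{\lambda+1})$ only needs to ask for an embedding.
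\end{rem}

The theorem also shows what non-properness must look like in larger models, such as those of \cite{Totally,Partially}.

\begin{cor}
\label{dichotomy}
Let $j$ be an embedding of any $P$, and let $Z\in P\cap V_{\lambda+2}$. Then either $\langle j^n(Z):n<\omega\rangle\in L(Z)$, or
\begin{equation*}
 L(Z)\subsetneq L(j(Z))\subsetneq L(j^2(Z))\subsetneq\cdots.
\end{equation*}
\end{cor}
\begin{proof}
By Lemma \ref{pullback}, $L(Z)\subseteq L(j(Z))$. If the two models are equal, then $j\res L(Z)$ is an embedding of $L(Z)$, and Theorem \ref{main}(2) applies to it. Otherwise $j(Z)\notin L(Z)$, and by elementarity all the inclusions are strict.
\end{proof}

Finally, an embedding moves $X$ only because $X$ was badly chosen. The generator constructed below imitates the image of $X$ in the direct limit of the iteration of $j$.

\begin{teo}
\label{fixedgen}
For every embedding $j$ of $M$ there is a generator $Y$ with $j(Y)=Y$.
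\end{teo}
\begin{proof}
Let $\langle\kappa_m:m<\omega\rangle$ be the critical sequence of $j$, and let $X_m=j^m(X)$. By Theorem \ref{main}, the sequence $\sigma=\langle(\kappa_m,X_m):m<\omega\rangle$ is in $M$. Let $Y$ be the set of codes of the sequences $\langle(\xi_n,a_n):n<\omega\rangle$ in $\lambda\times V_{\lambda+1}$ such that
\begin{equation*}
 \forall l<\omega\ \ \exists n_0\ \ \forall n\geq n_0\ \ \exists m\geq l\quad(\xi_n=\kappa_m\text{ and }a_n\in X_m).
\end{equation*}
The set $Y$ is defined in $M$ from $\sigma$, and the definition gives the same set if the first term of $\sigma$ is deleted. As $j(\sigma)$ is exactly $\sigma$ with its first term deleted, $j(Y)=Y$.

For $a\in V_{\lambda+1}$ and $n<\omega$, we have $a\in X$ iff $j^n(a)\in X_n$. Therefore $a\in X$ iff $\langle(\kappa_n,j^n(a)):n<\omega\rangle\in Y$. The function sending $a$ to this sequence is definable in $L(V_{\lambda+1})$ from $\rho(j)$. So $X\in L(Y)$, and $Y$ is a generator.
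\end{proof}

\section{The LD-algebras of Icarus sets}

Let $\E(M)$ be the collection of weakly proper embeddings of $M$, each one identified with its ultrafilter. As in \cite{LD}, and as in Woodin's construction of the finite iterates, we apply $j$ to $k$ piece by piece. We take as pieces the restrictions of $k$ to small sets, so that no assumption on $\HOD$ is needed. Using Lemma \ref{basic}(2), for $j,k\in\E(M)$ define
\begin{equation*}
 j\cdot k=\bigcup\{j(k\res B):B\text{ is small}\}.
\end{equation*}

\begin{lem}
\label{cover}
Let $k\in\E(M)$ and let $B$ be small. There is a small set $\mathcal F$ of functions with domain $V_{\lambda+1}$ such that every element of $B$ is $k(F)(\rho(k))$ for some $F\in\mathcal F$. Moreover, $B\subseteq k(B')$ for some small $B'$.
\end{lem}
\begin{proof}
Let $B\subseteq\ran(\pi)$, where $\pi\in M$ has domain $V_{\lambda+1}$, and write $\pi=k(G)(\rho(k))$. For $a,h\in V_{\lambda+1}$ put
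\begin{equation*}
 F_a(h)=G(h)(\{u\in V_\lambda:h(u)\in a\}),
\end{equation*}
or $F_a(h)=\emptyset$ when this expression is undefined. Since $\{u\in V_\lambda:k(u)\in k(a)\}=a$, we have $k(F_a)(\rho(k))=\pi(a)$. Take $\mathcal F=\{F_a:a\in V_{\lambda+1}\}$ and $B'=\{F_a(h):a,h\in V_{\lambda+1}\}$.
\end{proof}

\begin{prop}
$(\E(M),\cdot)$ is an LD-algebra, and $\rho:\E(M)\to\E_\lambda$ is a homomorphism. Moreover $(j\cdot k)\circ j=j\circ k$.
\end{prop}
\begin{proof}
The small sets are directed, and the sets $j(B)$ cover $M$ because $j$ is weakly proper. So $j\cdot k$ is a function on $M$. For each formula $\varphi$, the model $M$ satisfies that $k\res B$ preserves $\varphi$. Hence $j(k\res B)$ preserves $\varphi$, and $j\cdot k$ is elementary. Taking $B=\{x\}$ gives $(j\cdot k)(j(x))=j(k(x))$. Taking $B=V_\lambda$ gives $\rho(j\cdot k)=j(\rho(k))=\rho(j)\cdot\rho(k)$.

To see that $j\cdot k$ is weakly proper, let $x\in j(B)$ with $B$ small. Take $\mathcal F$ as in Lemma \ref{cover}, and let $f=k\res\mathcal F$. In $M$, every element of $B$ is $f(F)(\rho(k))$ for some $F\in\mathcal F$. Applying $j$, we get $x=(j\cdot k)(F)(\rho(j\cdot k))$ for some $F\in j(\mathcal F)$.

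For the distributive law, let $l\in\E(M)$, let $B$ be small and let $f=l\res B$. The sets $k(B)$ and $j(B)$ are small, $k(f)=(k\cdot l)\res k(B)$ and $j(f)=(j\cdot l)\res j(B)$. So
\begin{equation*}
 j(k(f))\subseteq j\cdot(k\cdot l)\qquad\text{and}\qquad(j\cdot k)(j(f))\subseteq(j\cdot k)\cdot(j\cdot l).
\end{equation*}
The two left-hand sides are the same function, with domain $j(k(B))$. By Lemma \ref{cover} these domains cover $M$.
\end{proof}

For a generator $Y$, let $\E(M,Y)=\{j\in\E(M):j(Y)=Y\}$.

\begin{teo}
\label{algebra}
Let $X$ be an Icarus set and $M=L(X,V_{\lambda+1})$.
\begin{enumerate}
 \item Each $\E(M,Y)$ is closed under application, and $\rho$ is injective on it. These sets cover $\E(M)$.
 \item If $M\vDash V=\HOD_{V_{\lambda+1}}$, then $\rho$ embeds all of $\E(M)$ in $\E_\lambda$.
 \item Suppose that in $M$ every nonzero ordinal below $\Theta$ is the range of an ordinal definable function on $V_{\lambda+1}$. Then $\rho(j)=\rho(k)$ implies $j\res\Theta=k\res\Theta$.
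\end{enumerate}
\end{teo}
\begin{proof}
(1) If $j$ and $k$ fix $Y$, then $(j\cdot k)(Y)=(j\cdot k)(j(Y))=j(k(Y))=Y$. Injectivity is Corollary \ref{determined}, and the covering is Theorem \ref{fixedgen}.

(2) The set $X$ is definable from ordinals and an element of $V_{\lambda+1}$. So there is an ordinal definable function $a\mapsto Y_a$, from $V_{\lambda+1}$ to $N$, that has a generator in its range. Take the least such function in the canonical well-ordering of $\OD$. Then $Y=\{(a,c):c\in Y_a\}$ is a definable generator, so $\E(M)=\E(M,Y)$.

(3) Let $\alpha>0$ be as in Theorem \ref{main}(1), and let $\pi$ be the least ordinal definable surjection from $V_{\lambda+1}$ onto $\alpha$. Both embeddings fix $\pi$, so
\begin{equation*}
 j(\pi(a))=\pi(j(a))=\pi(k(a))=k(\pi(a))
\end{equation*}
for all $a\in V_{\lambda+1}$. Such ordinals $\alpha$ are cofinal in $\Theta$.
\end{proof}

The construction in \cite{LD} assumes $V=\HOD_{V_{\lambda+1}}$. By (2), under that assumption no model of the form $L(X,V_{\lambda+1})$ has two weakly proper embeddings with the same restriction to $V_\lambda$. By (3), a natural place to look for them is a model with prewellorderings longer than all the ordinal definable ones. They do appear there, provided that this property still holds in a larger model.

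\begin{teo}
\label{fibers}
Let $P$ be an inner model with an embedding $j$, such that $N\in P$, $N$ is small in $P$ and $j(N)=N$. Let $\theta$ be the least nonzero ordinal that is not the range of a function on $V_{\lambda+1}$ definable in $P$ from $N$ and ordinals. Suppose that $\theta<\Theta^M$. Then there are $h\in\E_\lambda$ and $\xi<\theta$ such that
\begin{equation*}
 \{k(\xi):k\text{ is a proper embedding of }M,\ k(\theta)=\theta,\ \rho(k)=h\}
\end{equation*}
is unbounded in $\theta$. In particular $\rho$ is not injective on $\E(M)$.
\end{teo}
\begin{proof}
In this proof $\OD_N$ means definable in $P$ from $N$ and ordinals. The ordinal $\theta$ is a limit ordinal above $\lambda$. It is definable in $P$ from $N$, so $j(\theta)=\theta$.

\begin{claim}
\label{bounded}
Every $\OD_N$ function from a subset of $V_{\lambda+1}$ into $\theta$ is bounded.
\end{claim}
\begin{proof}[Proof of the claim]
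For $0<\alpha<\theta$ let $\pi_\alpha$ be the least $\OD_N$ surjection from $V_{\lambda+1}$ onto $\alpha$. If an $\OD_N$ function $f$ were cofinal in $\theta$, then $(a,c)\mapsto\pi_{f(a)+1}(c)$ would give an $\OD_N$ surjection from $V_{\lambda+1}$ onto $\theta$.
\end{proof}

Let $\mathcal S$ be the collection of the $k\in\E(M)$ such that $U_k\in P$ and $k(\theta)=\theta$. All of them are proper, by Theorem \ref{main}.

Since $M=L(N)$, the ultrapower of $M$ by any ultrafilter $U\in P$ on $N$ can be formed in $P$, and $P$ can express that it collapses to $M$. It can also express that the ultrapower map is a weakly proper embedding, because a $\Sigma_1$-elementary map between inner models is elementary \cite[Proposition 5.1]{Kanamori}. So $\{U_k:k\in\mathcal S\}$ is definable in $P$ from $N$, and each $k\in\mathcal S$ is uniformly definable in $P$ from $N$ and $U_k$. Consequently the function
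\begin{equation*}
 g(\xi)=\sup\{k(\xi):k\in\mathcal S\}\leq\theta\qquad(\xi<\theta)
\end{equation*}
is definable in $P$ from $N$, and $j(g)=g$.

Since $j(N)=N$, the map $j\res M$ is an embedding of $M$. By Theorem \ref{factor} it agrees on $N$, hence on $\Theta^M$, with some $k\in\E(M)$. By Lemma \ref{basic}(2) applied in $P$, we have $j\res N\in P$, so $U_k\in P$. Also $k(\theta)=\theta$, because $\theta<\Theta^M$. Thus $k\in\mathcal S$, and
\begin{equation}
\label{dominate}
 g(\xi)\geq j(\xi)\geq\xi\qquad\text{for all }\xi<\theta.
\end{equation}

\begin{claim}
There is $\xi<\theta$ such that $g(\xi)=\theta$.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose not. Define $\gamma_0=0$ and $\gamma_{\zeta+1}=g(\gamma_\zeta)+1$, and take suprema at limit stages. By Claim \ref{bounded}, $\gamma_\zeta<\theta$ for all $\zeta<\lambda$. The sequence $\langle\gamma_\zeta:\zeta<\lambda\rangle$ is increasing, and it is fixed by $j$ because $g$ is. For $\kappa=\crt(j)$ we get
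\begin{equation*}
 j(\gamma_\kappa)=\gamma_{j(\kappa)}\geq\gamma_{\kappa+1}>g(\gamma_\kappa),
\end{equation*}
which contradicts \eqref{dominate}.
\end{proof}

Fix such a $\xi$. For $h\in\E_\lambda$ let $v(h)=\sup\{k(\xi):k\in\mathcal S,\ \rho(k)=h\}$. The function $v$ is $\OD_N$ and the supremum of its values is $\theta$. By Claim \ref{bounded} it cannot take all its values below $\theta$. So $v(h)=\theta$ for some $h$. As $k(\xi)<\theta$ for all $k\in\mathcal S$, this $h$ is as required.
\end{proof}

\begin{cor}
\label{example}
Suppose that $P$ has an embedding and contains a set $Z\subseteq V_{\lambda+1}$ such that:
\begin{itemize}
 \item $L(Z)\cap V_{\lambda+2}$ is small and ordinal definable in $P$;
 \item some nonzero ordinal below $\Theta^{L(Z)}$ is not the range of a function on $V_{\lambda+1}$ that is ordinal definable in $P$.
\end{itemize}
Then there is an Icarus set $X$ with two proper embeddings $k_1,k_2$ of $L(X,V_{\lambda+1})$ such that $k_1\res V_\lambda=k_2\res V_\lambda$ and $k_1(X)\neq k_2(X)$.
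\end{cor}
\begin{proof}
Among the sets $L(Z)\cap V_{\lambda+2}$, for $Z$ as in the statement, let $N=L(X)\cap V_{\lambda+2}$ be the least in the canonical well-ordering of $\OD^P$. Then $N$ is definable in $P$, so any embedding of $P$ fixes it and restricts to an embedding of $L(X)$. Hence $X$ is an Icarus set. Theorem \ref{fibers} gives $k_1\neq k_2$ with $\rho(k_1)=\rho(k_2)$, and they disagree on $X$ by Corollary \ref{determined}.
\end{proof}

\section{Open Problems}

The hypothesis of Corollary \ref{example} is modelled on $\theta_0<\Theta$ in the context of \AD. The case we have in mind is that of two levels of Woodin's hierarchy, $L(Z)=L(E^0_\alpha)$ and $P=L(E^0_\beta)$, with $\alpha<\beta$ and $\alpha$ a successor. We have not derived it from the hypothesis used for the example in \cite{Partially,LD}.

\begin{Q}
Suppose that $L(E^0_\xi)\nvDash V=\HOD_{V_{\lambda+1}}$ for some $\xi<\Upsilon$. Is there an Icarus set for which $\rho$ is not injective?
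\end{Q}

The embeddings of Theorem \ref{fibers} already differ on the ordinals, and Theorem \ref{algebra}(3) gives a condition under which this cannot happen below $\Theta$. The remaining case seems to need a different method.

\begin{Q}
Can two different proper embeddings of $L(X,V_{\lambda+1})$ agree both on $V_\lambda$ and on the ordinals?
\end{Q}

Finally, by Corollary \ref{dichotomy} a failure of properness always produces a strictly increasing chain of models $L(j^n(Z))$. The known examples use hypotheses far above I0.

\begin{Q}
Is it consistent, relative to I0 alone, that some $L(N)$ with $V_{\lambda+1}\subseteq N\subseteq V_{\lambda+2}$ has a weakly proper embedding that is not proper?
\end{Q}

\begin{thebibliography}{99}

\bibitem{BCM} A. D. Brooke-Taylor, S. Cramer and S. K. Miller Edwards, \emph{A free two-generated left distributive algebra of elementary embeddings}, arXiv:2508.02244.

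\bibitem{Totally} V. Dimonte, \emph{Totally non-proper ordinals beyond $L(V_{\lambda+1})$}, Archive for Mathematical Logic 50 (2011).

\bibitem{Partially} V. Dimonte, \emph{A partially non-proper ordinal beyond $L(V_{\lambda+1})$}, Annals of Pure and Applied Logic 163 (2012).

\bibitem{Survey} V. Dimonte, \emph{I0 and rank-into-rank axioms}, Bollettino dell'Unione Matematica Italiana 11 (2018). The numbering is that of arXiv:1707.02613.

\bibitem{LD} V. Dimonte, \emph{LD-algebras beyond I0}, Notre Dame Journal of Formal Logic 60 (2019); arXiv:1701.01343.

\bibitem{Kanamori} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Kunen} K. Kunen, \emph{Elementary embeddings and infinitary combinatorics}, Journal of Symbolic Logic 36 (1971), 407--413.

\bibitem{Laver} R. Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}, Advances in Mathematics 91 (1992), 209--231.

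\bibitem{Suzuki} A. Suzuki, \emph{No elementary embedding from $V$ into $V$ is definable from parameters}, Journal of Symbolic Logic 64 (1999), 1591--1594.

\bibitem{Woodin} W. H. Woodin, \emph{Suitable extender models II: beyond $\omega$-huge}, Journal of Mathematical Logic 11 (2011), 115--436.

\end{thebibliography}

\end{document}
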